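# How many atoms does a branched-transport geodesic need?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Xia identified the branched transport distance $d_\alpha$ with the intrinsic metric of a quasimetric $J_\alpha$ on atomic measures, and stated this for measures with at most $N$ atoms. We show that the identity holds between all such measures if and only if the connecting curves may use $2N-1$ atoms. For two measures supported on a common set of $n$ points, the threshold is $n+\lceil\log_2 n\rceil$. With only $n+k$ atoms the loss is at most an explicit factor $\rho_k$, which is sharp for every $k\ge1$ as $\alpha\to1$. Here $\rho_1=2e$ and $\rho_k=1+2/\sqrt k+O(1/k)$. As a consequence, the constant for canonical embeddings of Lipschitz-free $p$-spaces drops from about $28000^{1/p}$ to $(2e)^{1/p}$. This is sharp as $p\to1$, and it answers a question of Cúth and Raunig in the negative.

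## 1. Introduction

Throughout, $0<\alpha<1$ and $\varepsilon=1-\alpha$. Unless stated otherwise, $(Y,d)$ is a geodesic space with more than one point. Let $\mathcal A_N$ be the set of probability measures on $Y$ with at most $N$ atoms. For finitely supported $a,b$, put
$$J_\alpha(a,b)=\min_\gamma\sum_{x,y}\gamma_{xy}^\alpha\, d(x,y),$$
where $\gamma$ ranges over transport plans from $a$ to $b$. The points of $\operatorname{supp}a\cup\operatorname{supp}b$ are the *sites* of the pair.

A *network* $G$ is a finite directed multigraph with positive edge weights $w(f)$, in which each vertex $v$ has a position $\bar v\in Y$. An edge $f=(u,v)$ has length $\ell(f)=d(\bar u,\bar v)$, and
$$\operatorname{cost}(G)=\sum_f w(f)^\alpha\ell(f).$$
The network joins $a$ to $b$ if $\sum_{f=(u,v)}w(f)(\delta_{\bar v}-\delta_{\bar u})=b-a$. The branched transport distance $d_\alpha(a,b)$ is the infimum of the costs of such networks [2].

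Following [1], a curve is *piecewise metric Lipschitz* if it consists of finitely many $J_\alpha$-Lipschitz pieces, on each of whose images $J_\alpha$ is a metric. Its length is the sum of the lengths of the pieces. Let $D_M(a,b)$ be the infimum of the lengths of such curves from $a$ to $b$ **inside $\mathcal A_M$**. This is Xia's intrinsic distance on $(\mathcal A_M,J_\alpha)$.

All these quantities are homogeneous of degree $\alpha$ in the mass, so in examples we allow any common total mass.

### Previous results

Let $\sigma_\infty(N)$ be the least $\sigma$ such that $J_\alpha(\mu_0,\mu_\tau)\le\sigma\sum_{t=1}^\tau J_\alpha(\mu_{t-1},\mu_t)$ for all finite chains in $\mathcal A_N$. The main results of [1] on $J_\alpha$ are the bound $\sigma_\infty(N)\le N^{2(1-\alpha)}$ (Theorem 4.14) and the identity $D_N=d_\alpha$ on $\mathcal A_N$ (Corollary 4.18, restated in [3]).

The curve constructed in [1, Lemma 4.15] can leave $\mathcal A_N$. The argument proves the identity when the number of intermediate atoms is unrestricted. We shall see that on $\mathcal A_N$ itself the identity is false for every $N\ge2$.

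Curves with one spare atom are closely related to networks that branch only at sites. The best bound I know for such networks comes from the theory of Lipschitz-free $p$-spaces $\mathcal F_p$. For $0<p\le q\le1$, let $C(p,q)$ be the least constant such that
$$\|\cdot\|_{\mathcal F_p(X_0)}\le C(p,q)\,\|\cdot\|_{\mathcal F_p(X)}\quad\text{on }\mathcal F_p(X_0)$$
for all pointed $q$-metric spaces $X_0\subset X$.

Cúth and Raunig [6], using work of Bíma [7], proved that $C(p,1)<\infty$. They asked whether $C(p,q)\le2^{1/q}$, at least for $q=p$ or $q=1$ [6, Question 1]. In 2026, Albiac and Ansorena [4] proved $C(p,p)\le A^{1/p}$, with an explicit $A\approx2.8\cdot10^4$.

### New results

**Theorem 1 (exact thresholds).**

(a) For every $Y$ and all $M\ge N$, we have $D_M=d_\alpha$ on $\mathcal A_N\times\mathcal A_N$ if and only if $M\ge2N-1$.

(b) Let $M\ge n\ge2$. Then $D_M(a,b)=d_\alpha(a,b)$ for all $Y$ and all pairs with at most $n$ sites if and only if $M\ge n+\lceil\log_2n\rceil$.

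(c) $N^{1-\alpha}\le\sigma_\infty(N)\le(2N-1)^{1-\alpha}$.

Part (c) halves the exponent in [1] and shows that the new exponent is optimal. Whenever an optimal network exists, the proofs of (a) and (b) produce a shortest curve.

The main theorem measures the loss below the threshold. For $k\ge1$ define
$$\rho_k=\inf_{\lambda,\kappa>0}\frac{(k-1)(e^\lambda-1)+2e^\kappa}{(k-1)\lambda+\kappa}.\tag{1}$$

**Theorem 2 (the price of $k$ spare atoms).** Let $k\ge1$. For every $Y$, $\alpha$ and $n$, and every pair $a,b$ with at most $n$ sites,
$$d_\alpha(a,b)\le D_{n+k}(a,b)\le\rho_k\,d_\alpha(a,b).$$
The constant is optimal for each $k$:
$$\lim_{\alpha\uparrow1}\ \sup_{Y,\,n,\,a\ne b}\frac{D_{n+k}(a,b)}{d_\alpha(a,b)}=\rho_k .$$
For $k=0$ the ratio is unbounded, for each fixed $Y$, $\alpha$ and $n\ge2$.

Elementary calculus gives $\rho_1=2e$, $\rho_2\approx3.30$ and $\rho_3\approx2.67$. For $k\ge7$, $\rho_k$ is the root $\rho>1$ of $\rho\ln\rho-\rho+1=2/(k-1)$. Hence $\rho_k=1+2/\sqrt k+O(1/k)$.

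**Corollary 3.** For $k\ge1$ and all $a,b\in\mathcal A_N$, which may have $2N$ sites,
$$D_{N+k}(a,b)\le(1+2^\alpha\rho_k)\,d_\alpha(a,b).$$
In particular, a single spare atom recovers $d_\alpha$ on $\mathcal A_N$ up to the absolute factor $1+4e$.

**Corollary 4.** For $0<p<1$ and $p\le q\le1$ we have $C(p,q)\le(2e)^{1/p}$. Moreover, $C(p,q)\to2e$ as $p\uparrow1$, uniformly in $q\in[p,1]$. Thus [6, Question 1] has a negative answer, both for $q=p$ and for $q=1$.

The optimal constants for a fixed $\alpha$ or $p$, and the optimal constant in Corollary 3, are not determined here.

### Related ideas

Theorem 2 is in the spirit of the Borchers–Du theorem on restricted Steiner trees [8]. Its upper bound uses a random partition of a tree, an idea related to Steiner point removal [9, 10] and to Lipschitz extension [11].

The constant $2e$, with extremal examples on trees, also occurs in a recent preprint [12] on retractions of hyperspaces of convex sets. I make no priority claim for the case $k=1$ of the partition itself. The atom counts in Sections 5 and 6 adapt the classical register-counting argument for trees [14].

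## 2. Preliminaries

A plan is a network, so $d_\alpha\le J_\alpha$. Taking unions of networks shows that $d_\alpha$ satisfies the triangle inequality. Pushing forward by an $L$-Lipschitz map multiplies $d_\alpha$ and $J_\alpha$ by at most $L$, and does not increase the number of atoms.

The next lemma is essentially [2, Proposition 2.1].

**Lemma 5.** Every network has a subgraph without undirected cycles which, with new positive weights and the old directions, has the same net outflow at every vertex and no greater cost.

*Proof.* Add $t$ times a unit circulation around an undirected cycle. The weights stay nonnegative for $t$ in a closed interval other than $\mathbb R$. The cost is concave and nonnegative on this interval, so it is minimal at a finite endpoint. There some weight vanishes. Delete that edge and repeat. ∎

Thus $d_\alpha(a,b)$ is the infimum of the cost over *simple forests*. These are networks without undirected cycles whose vertices are distinct points of $Y$, including all sites, with net outflow $a(v)-b(v)$ at each $v$.

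**Cut bounds.** The net mass entering a set is a signed sum of the weights of the edges with exactly one end in it. Subadditivity of $w^\alpha$ therefore gives
$$d_\alpha(\mu,\nu)\ge\int_0^\infty|(\mu-\nu)(B(x,r))|^\alpha\,dr.\tag{2}$$
If $Y$ is a finite metric tree and $Y_x$ denotes one side of the point $x$, the same argument gives
$$d_\alpha(\mu,\nu)=\int_Y|(\mu-\nu)(Y_x)|^\alpha\,dx.\tag{3}$$
Equality is attained by using the tree itself as the network.

**Fine chains.** Subdividing a curve gives the following fact.

> **(F)** If $D_M(a,b)<L$ and $\delta>0$, there are $a=\mu_0,\dots,\mu_\tau=b$ in $\mathcal A_M$ such that $\sum_tJ_\alpha(\mu_{t-1},\mu_t)<L$ and every term is at most $\delta$.

In particular $D_M\ge d_\alpha$. Our lower bounds use no other property of curves.

**Moves.** Let $g$ be a geodesic, let $\nu\ge0$, and put $\mu_t=\nu+w\delta_{g(t)}$. The obvious plan and (2) give
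$$J_\alpha(\mu_s,\mu_t)=w^\alpha d(g(s),g(t)).$$
So this curve is one metric Lipschitz piece, of length $w^\alpha\operatorname{length}(g)$.

An ordering of the edges of a directed forest is *admissible* if, at every vertex, all incoming edges precede all outgoing edges. Such orderings exist, since there are no directed cycles.

Suppose the net outflow at each vertex $v$ is $a(v)-b(v)$, with $a(v),b(v)\ge0$. Move the mass $w(f)$ along each edge $f$ in an admissible order. The mass at $v$ first increases from $a(v)$ and then decreases to $b(v)$, so it stays nonnegative. We obtain a curve from $a$ to $b$ whose length is the cost of the forest. It remains to count its atoms.

## 3. The upper bounds in Theorem 1

### Parts (a) and (c)

Let $G$ be a simple forest joining $a,b\in\mathcal A_N$. Consider the plans from $a$ to $b$ that are concentrated on pairs joined by a directed path of $G$, possibly trivial. Such plans exist by flow decomposition. Each of them, routed along these paths, reproduces the weights of $G$, because a flow on a forest is determined by its net outflows.

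These plans form a polytope defined by nonnegativity and at most $2N-1$ independent equations. A vertex $\gamma$ of the polytope has at most $2N-1$ nonzero entries.

Regard each nonzero entry as an indivisible token. In an admissible order, moving along $f$ carries exactly the tokens whose paths contain $f$. The curve thus has at most $2N-1$ atoms at all times. Hence $D_{2N-1}=d_\alpha$ on $\mathcal A_N$.

By concavity,
$$J_\alpha(a,b)\le\sum_f\ell(f)\sum_{\text{tokens using }f}\gamma_{xy}^\alpha\le(2N-1)^{1-\alpha}\operatorname{cost}(G).$$
So $J_\alpha\le(2N-1)^{1-\alpha}d_\alpha$ on $\mathcal A_N$. The triangle inequality for $d_\alpha$ and the bound $d_\alpha\le J_\alpha$ now give the upper bound in (c).

For the lower bound in (c), use the chain $a,\delta_x,\delta_y$, where $a$ is uniform on $N$ distinct points tending to $x$.

### Part (b)

Suppose some vertices of a directed forest are declared *anchored*, and every other vertex, called *free*, has both an incoming and an outgoing edge. In an admissible order, a free vertex is *open at* $f$ if it has an incident edge strictly before $f$ and another strictly after $f$. The forest has *width at most $k$* if, in some admissible order, at most $k-1$ vertices are open at each edge.

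Suppose that the anchored vertices are positioned in a set of at most $n$ points, and that the free vertices have no initial or final mass. During a move, mass is present only at anchored vertices, at open vertices and at the moving point. Hence
$$\operatorname{width}(G)\le k\quad\Longrightarrow\quad D_{n+k}(a,b)\le\operatorname{cost}(G).\tag{4}$$

Split each anchored vertex into leaves, one for each incident edge. The resulting trees are the *full components*. Their leaves are anchored and their other vertices are free.

**Lemma 6.**

(i) If all full components have width at most $k$, so does the forest.

(ii) A full component with at most $2^k$ leaves has width at most $k$.

(iii) Suppose each connected component of the subgraph induced by the free vertices can be rooted so that it has at most $k-1$ generations. Then the forest has width at most $k$.

*Proof.* (i) Form the incidence graph of anchored vertices and full components, directing each incidence like the corresponding edge. It is a directed forest. Process the full components one at a time, in a topological order of this graph. The resulting order is admissible, and only vertices of the current component can be open.

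(ii) Let there be $L$ leaves. Every edge and every vertex lies on a directed path from a leaf to a leaf. We choose such a path $Q$ so that each subtree hanging from $Q$ contains fewer than $L/2$ of the leaves.

If some edge has $L/2$ leaves on each side, take $Q$ through it. Each hanging subtree then lies on one side and misses the end of $Q$ on that side. Otherwise, let each edge point towards its side with more leaves. Some vertex has all its edges pointing towards it, and we take $Q$ through this vertex.

If $k=1$, nothing hangs from $Q$ and the width is $1$. In general, each hanging subtree, with its point of attachment added as an anchored leaf, has at most $2^{k-1}$ leaves. By induction it has width at most $k-1$.

Process the edges of $Q$ in order. On reaching an interior vertex $v$ of $Q$, process the hanging subtrees whose edge enters $v$, and then those whose edge leaves $v$. This order is admissible, and $v$ is the only additional open vertex.

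(iii) For $k=1$ there are no free vertices. For $k>1$ it suffices, by (i), to treat one full component. Anchor the root of its free vertices and apply induction. Making the root free again adds at most one open vertex. ∎

Anchor the sites of a simple forest. Each full component has at most $n$ leaves. So Lemma 6(i), (ii) and (4) prove sufficiency in Theorem 1(b).

## 4. The upper bound in Theorem 2

Let $G$ be a simple forest joining $a$ to $b$, with its sites anchored. We replace each full component by a tree that satisfies Lemma 6(iii).

View a full component as a metric tree $T$ with edge lengths $\ell(f)$. Choosing geodesics extends the positions of its vertices to a $1$-Lipschitz map $T\to Y$. Let $h(x)$ be the distance in $T$ from $x$ to the set of leaves, and let $\pi(x)$ be a nearest leaf.

Fix a non-leaf vertex $o$, subdividing an edge if necessary. For each point $x$ that is not a leaf, put
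$$q(x)=\int_{[o,x]}\frac{ds}{h}.$$
This is the quasihyperbolic distance from $o$. It tends to infinity at the leaves.

Since $h(y)\le h(x)+d_T(x,y)$, integration gives the Gehring–Palka estimates [13]: if $t\in[o,x]$ and $q(x)-q(t)\le s$, then
$$d_T(x,t)\le(e^s-1)h(x),\qquad h(t)\le e^sh(x).\tag{5}$$

**The partition.** Fix $\lambda,\kappa>0$ and put $\Lambda=(k-1)\lambda+\kappa$. Divide the circle $\mathbb R/\Lambda\mathbb Z$ into $k-1$ *free* arcs of length $\lambda$ and one *anchored* arc of length $\kappa$.

Choose $\theta$ uniformly on the circle. Call $x$ a *cut point* if $q(x)+\theta$ is one of the $k$ division points. Almost surely no vertex is a cut point.

The cut points divide $T$ minus its leaves into connected pieces. Each piece $P$ corresponds to one arc, and is called free or anchored accordingly. Let $t_P$ be the point of its closure nearest to $o$, and set
$$\varphi(P)=\begin{cases}t_P&\text{if $P$ is free},\\ \pi(t_P)&\text{if $P$ is anchored}.\end{cases}$$

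Anchored pieces accumulate at each leaf $z$. Choose one inside the edge at $z$, so close to $z$ that $\varphi(P)=z$. Merge it with everything beyond it, including $z$. Only finitely many pieces remain.

**The new network.** Contract each piece $P$ to a vertex, positioned at the image of $\varphi(P)$ in $Y$. Each remaining cut point becomes an edge, with the direction and weight of the edge of $T$ that contains it. The result is a directed tree. Its net outflow is unchanged at the pieces containing leaves, and is zero elsewhere.

Anchored pieces are positioned at sites. Moving away from $o$, we visit the arcs in cyclic order, so a connected set of free pieces has at most $k-1$ generations. Gluing the new trees at the original sites therefore gives a forest of width at most $k$ that joins $a$ to $b$.

**The cost.** Let the cut point $x$ separate $P$, on the side of $o$, from $P'$. Then $t_{P'}=x$. By (5),
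$$d_T(\varphi(P),x)\le\begin{cases}(e^\lambda-1)h(x)&\text{if $P$ is free},\\(2e^\kappa-1)h(x)&\text{if $P$ is anchored}.\end{cases}$$
Also, $d_T(x,\varphi(P'))$ is $0$ if $P'$ is free and $h(x)$ if $P'$ is anchored.

So a cut point belonging to the $j$-th division point produces an edge of length at most $c_jh(x)$, with constants satisfying
$$\sum_{j=1}^kc_j=(k-1)(e^\lambda-1)+2e^\kappa .$$

On an edge $f$ of $T$, the function $q$ is monotone and $|q'|=1/h$. For each $j$, the expected sum of $h(x)$ over all cut points of the $j$-th kind in $f$ is therefore
$$\frac1\Lambda\int_fh\,|q'|\,ds=\frac{\ell(f)}{\Lambda}.$$
Hence, for some $\theta$, the new tree costs at most $\Lambda^{-1}\big(\sum_jc_j\big)\operatorname{cost}(T)$.

Do this for each full component, apply (4), and take the infimum over $\lambda$, $\kappa$ and $G$. This proves $D_{n+k}\le\rho_kd_\alpha$. ∎

For $k=1$ all pieces are anchored. The map $T\to Y$ is then needed only on the leaves, and no geodesics are required. So in **every** metric space,
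$$\inf\{\operatorname{cost}(G):G\text{ joins $a$ to $b$ and has all its vertices at sites}\}\le2e\,d_\alpha(a,b).\tag{6}$$

### Proof of Corollary 3

We use randomized rounding [15]. Take a simple forest $G$ and a plan $\gamma$ routed along it, as in Section 3. For each atom $x$ of $a$, choose $y$ with probability $\gamma_{xy}/a(x)$, and send the whole atom to $y$ along $G$.

This gives a random flow $W\ge0$ with $\mathbb EW=w$. It joins $a$ to a random measure $c$ supported in $\operatorname{supp}b$. No atom is split, so
$$D_N(a,c)\le\sum_fW(f)^\alpha\ell(f).$$
The pair $c,b$ has at most $N$ sites and is joined by the signed flow $w-W$. Therefore
$$D_{N+k}(a,b)\le\sum_f\big(W(f)^\alpha+\rho_k|w(f)-W(f)|^\alpha\big)\ell(f).$$
Since $\mathbb E|w-W|\le2w$, Jensen's inequality bounds the expectation of the right side by $(1+2^\alpha\rho_k)\operatorname{cost}(G)$. ∎

## 5. Necessity of the thresholds

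Let $Y$ be a finite metric tree, and let $a,b$ have integer masses at its vertices and no other mass. Suppose a nonzero net mass must cross each edge $E$. Direct $E$ so that this mass $w(E)$ is positive.

**Lemma 7.** Suppose there is a sequence of chains from $a$ to $b$, each measure having at most $M$ atoms, whose total $d_\alpha$-lengths tend to $d_\alpha(a,b)$ and whose largest steps tend to $0$. Then there are integer times $s_E<t_E$ with the following property. At every integer time $t$, the numbers
$$m_E(t)=w(E)\mathbf 1_{s_E\le t<t_E},$$
$$m_v(t)=a(v)+\sum_{E\text{ into }v}w(E)\mathbf 1_{t\ge t_E}-\sum_{E\text{ out of }v}w(E)\mathbf 1_{t\ge s_E}$$
are all nonnegative, and at most $M$ of them are positive.

*Proof.* Below, $o(1)$ refers to the sequence of chains $(\mu_t)$. For $x$ inside $E$, let $F_t(x)$ be the value of $\mu_t-a$ on the downstream side of $x$. Put $\Delta_t=F_t-F_{t-1}$. Then $\sum_t\Delta_t(x)=w(E)$, so
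$$X(x):=\sum_t|\Delta_t(x)|^\alpha-w(E)^\alpha\ge0.$$
By (3), $\int_YX=o(1)$. Choose $x_E$ in the first third of $E$ and $y_E$ in the last third, neither an atom of any $\mu_t$, such that $X=o(1)$ at both.

At either point,
$$w(E)\le\max_t|\Delta_t|^{\varepsilon}\,\big(w(E)^\alpha+o(1)\big).$$
So one increment has size at least $w(E)-o(1)$. The other increments then satisfy $\sum|\Delta_t|^\alpha=o(1)$, and hence $\sum|\Delta_t|=o(1)$. Thus there are times $s_E,t_E$ such that, uniformly in $t$,
$$F_t(x_E)=w(E)\mathbf 1_{t\ge s_E}+o(1),\qquad F_t(y_E)=w(E)\mathbf 1_{t\ge t_E}+o(1).$$

The mass of $[x_E,y_E]$ is $F_t(x_E)-F_t(y_E)\ge0$, so $s_E\le t_E$. If $s_E=t_E$, this mass is $o(1)$ at all times. Then $\Delta_{s_E}=w(E)+o(1)$ on all of $[x_E,y_E]$, and by (3) that step is not small. So $s_E<t_E$ far enough along the sequence.

The points $x_E,y_E$ divide $Y$ into one cell for each edge and one for each vertex. Up to $o(1)$, the $\mu_t$-masses of these cells are the integers $m_E(t)$ and $m_v(t)$. The conclusion follows. ∎

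### Necessity in Theorem 1(a)

Let $N\ge2$. Take a geodesic segment in $Y$, with equally spaced points labelled $0,\dots,2N-1$, and put
$$a=N\delta_0+\sum_{j=N}^{2N-2}\delta_j,\qquad b=\sum_{j=1}^{N-1}\delta_j+N\delta_{2N-1}.$$
Suppose $D_M(a,b)=d_\alpha(a,b)$. The truncated distance from an endpoint gives a $1$-Lipschitz retraction of $Y$ onto the segment. Pushing forward the chains from (F), we may apply Lemma 7 on the segment.

The edges $E_j=[j,j+1]$ have weights $N,N-1,\dots,1,2,\dots,N$. At each interior vertex $w(E_j)>a(j)$, so nonnegativity forces $t_{E_{j-1}}\le s_{E_j}$. At time $s_{E_{N-1}}$, the edge $E_{N-1}$ and all $2N-2$ interior vertices therefore have mass $1$. Hence $M\ge2N-1$. ∎

### Necessity in Theorem 1(b)

Put $k=\lceil\log_2n\rceil-1$, so that $2^k<n$. Take a complete binary tree with $2^k$ leaves. Attach to its root a path with $n-2^k$ further vertices, ending at $z$. Give every edge length $1$.

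The sites are the $2^k$ leaves and the new vertices. Both $a$ and $b$ put mass $n$ at each site. In addition, $a$ puts mass $1$ at each of the $2^k$ leaves, and $b$ puts mass $2^k$ at $z$.

If $D_M(a,b)=d_\alpha(a,b)$, Lemma 7 applies. Every site has positive mass at all times, since $n>2^k$.

Let $E$ leave a vertex $v$ at level $i$ of the binary tree, the leaves having level $0$. We claim that, at some time before $t_E$, at least $i+1$ non-site cells at or upstream of $E$ have positive mass. For $i=0$, take the time $s_E$.

For $i>0$, let $E_1,E_2$ be the edges entering $v$. Induction provides a time for each, say $\tau_1\le\tau_2$. Nonnegativity at $v$ gives $t_{E_1},t_{E_2}\le s_E$, so $\tau_2<s_E$.

Consider the cell of $v$ together with the non-site cells at or upstream of $E_1$. This region has positive mass at time $\tau_1$, and loses no mass before $s_E$. At time $\tau_2$ it therefore contains a positive cell, in addition to the $i$ cells found for $E_2$. This proves the claim.

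For $i=k$ we get $M\ge n+k+1$. The proof of Theorem 1 is complete. ∎

### The case $k=0$ of Theorem 2

Take an $n$-point set $S$ with mutual distances greater than $4r$, and distinct $x,y\in S$. Put
$$a=\delta_x+B\sum_{v\in S}\delta_v,\qquad b=\delta_y+B\sum_{v\in S}\delta_v.$$
Then $d_\alpha(a,b)=d(x,y)$ for every $B>0$.

Suppose $D_n(a,b)<rB^\alpha$, and take a chain from (F) with $L=rB^\alpha$. By (2), each $\mu_t$ has an atom within distance $r$ of each site. These are all its atoms.

Let $m_t$ be the mass of the atom near $x$. By (2) again, $r|m_t-m_{t-1}|^\alpha\le J_\alpha(\mu_{t-1},\mu_t)$. Hence
$$1\le\sum_t|m_t-m_{t-1}|\le(\delta/r)^{\varepsilon/\alpha}B^\alpha,$$
which is false for small $\delta$. So $D_n(a,b)\ge rB^\alpha$, and we let $B\to\infty$. ∎

## 6. Sharpness of $\rho_k$

Fix $k\ge1$. In this section $o(1)$ refers to $\varepsilon\to0$. Put
$$m=\lceil\varepsilon^{-3/2}\rceil,\qquad H=2^{m\varepsilon}.$$
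Then $H\to\infty$ and $H^\varepsilon\to1$.

Take a complete binary tree with $2^m$ leaves, called *sources*. Give the sources height $0$, and give the vertices at level $i$ height $2^{i\varepsilon}$ for $1\le i\le m$. Edge lengths are differences of heights. Join the root to a *sink* $z$ by an edge of length $H$, along which the height decreases to $0$.

Call this metric tree $Y$. Height is a $1$-Lipschitz function on it. For $0\le i<m$, a *level-$i$ edge* joins levels $i$ and $i+1$. It has $2^i$ sources below it, and its length is at least $2^{i\varepsilon}\varepsilon\ln2$.

Let $S$ consist of the sources and $z$, and put $n=2^m+1$. Define
$$a=B\sum_{v\in S}\delta_v+\sum_{x\text{ source}}\delta_x,\qquad b=B\sum_{v\in S}\delta_v+2^m\delta_z.$$
By (3), whatever the value of $B$,
$$d_\alpha(a,b)=2^m\big(2+m(2^\varepsilon-1)\big)=(1+o(1))\,2^m\ln H.\tag{7}$$

Choose $B$ with $\varepsilon B^\alpha>\rho_kd_\alpha(a,b)+1$, and put $L=D_{n+k}(a,b)+1$. By Section 4, $L<\varepsilon B^\alpha$ and $L=O(2^mm\varepsilon)$. We shall prove that
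$$L\ge(1-o(1))\,\rho_k\,2^m\ln H.\tag{8}$$
Together with (7), this completes the proof of Theorem 2.

### Step 1: From a curve to a tree network

Take a chain in $\mathcal A_{n+k}$ from (F). By (2), each of its measures has an atom within distance $\varepsilon$ of every site.

Collapse the $\varepsilon$-neighbourhood of each site to that site, and stretch the rest of its edge linearly. These edges have length at least $1$, so this map $Y\to Y$ is $1/\alpha$-Lipschitz. It fixes all vertices.

The image chain $(\nu_t)$ joins $a$ to $b$ and has total $J_\alpha$-length less than $L/\alpha$. Each $\nu_t$ has at most $k$ atoms outside $S$. We may assume that every step is at most $\delta$, where $\delta^{\varepsilon/\alpha}L/\alpha\le1$.

Build a network with one vertex for each site, and one *free* vertex $(y,t)$ for each atom $y\notin S$ of $\nu_t$. Each nonzero entry of an optimal plan from $\nu_{t-1}$ to $\nu_t$ gives an edge. The net outflow is $1$ at each source, $-2^m$ at $z$, and $0$ elsewhere.

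An edge of length $\ell>1$ has $w^\alpha\le\delta$, and hence $w\le\delta^{\varepsilon/\alpha}w^\alpha\ell$. So these long edges have total weight at most $1$.

Decompose the flow into directed cycles and paths from sources to $z$. Discard the cycles and all paths that use a long edge. Then apply Lemma 5 and delete isolated vertices. We obtain a forest $\Gamma$ with these properties:

- $\operatorname{cost}(\Gamma)\le L/\alpha$, and every edge has length at most $1$.
- Each source $x$ has net outflow $u_x\in[0,1]$, and $\sum_xu_x\ge2^m-1$.
- There are at most $k$ free vertices at each time, and an edge between free vertices increases the time by exactly $1$.

Every vertex other than $z$ has an outgoing edge. Since $\Gamma$ is a forest, this edge is unique, and following outgoing edges leads to $z$. Thus each source with $u_x>0$ has a unique *route* to $z$, which we also view as a path in $Y$. From now on we consider only such sources.

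The weight of an edge is the sum of $u_x$ over the routes that use it. In particular, weights do not decrease along a route.

### Step 2: Orders and branches

Give each site order $0$. For a free vertex $v$, let $j$ be the largest order of its in-neighbours. Give $v$ order $j+1$ if $j=0$ or if two in-neighbours have order $j$. Otherwise give it order $j$. This is a Strahler ordering.

*All orders are at most $k$.* Let $U(v)$ be the set of vertices joined to the free vertex $v$ by a directed path of free vertices, including $v$ itself. We show by induction that, if $v$ has order $j$, then $U(v)$ contains $j$ vertices with the same time.

The only nontrivial case is that of two in-neighbours $v_1,v_2$ of order $j-1\ge1$. They have the same time, and $U(v_1)\cap U(v_2)=\emptyset$. Let their witnessing times be $t_1\le t_2$. A path in $U(v_1)$ from time $t_1$ to $v_1$ passes through time $t_2$. It supplies the $j$-th vertex at that time.

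Give each edge the order of its tail. At a vertex of order $j\ge1$, at most one incoming edge has order $j$. The edges of each positive order therefore split into maximal directed paths, which we call *branches*. Each edge of order $0$ is a branch by itself. A route that enters a branch follows it to its end.

### Step 3: Sharing the cost

Suppose the first edge of a branch used by the route of $x$ has weight $w$. Charge $x$ the price $w^{-\varepsilon}$ per unit length for the rest of that branch, starting with this edge. Let $P_x$ be the total charge along the route.

Let the successive weights on a branch be $w_1\le w_2\le\cdots$, and put $w_0=0$. The sources entering at the $i$-th edge have total supply $w_i-w_{i-1}$. The supply-weighted price on the $j$-th edge is therefore
$$\sum_{i\le j}(w_i-w_{i-1})w_i^{-\varepsilon}\le\int_0^{w_j}s^{-\varepsilon}\,ds=\frac{w_j^\alpha}{\alpha}.$$
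Hence
$$\sum_xu_xP_x\le\operatorname{cost}(\Gamma)/\alpha\le L/\alpha^2.\tag{9}$$

### Step 4: Few sources get low prices early

Call a level-$i$ edge of $Y$ *overloaded* if it is covered by the geodesics of edges of $\Gamma$ of weight at least $m^22^i$. The part of $\operatorname{cost}(\Gamma)$ spent on such an edge is at least
$$(m^22^i)^\alpha\,2^{i\varepsilon}\varepsilon\ln2=2^i\,m^{2\alpha}\varepsilon\ln2.$$

Call a source *good* if it lies below no overloaded edge. The edges of $Y$ have disjoint interiors, so the number of other sources is at most
$$\frac{\operatorname{cost}(\Gamma)}{m^{2\alpha}\varepsilon\ln2}=O(2^mm^{1-2\alpha})=o(2^m).$$
The good sources therefore have total supply $(1-o(1))2^m$.

Along the route of a good source $x$, let $Z$ be the larger of $1$ and the greatest height reached so far. We claim that, at the tail of each edge $f$ of the route,
$$w(f)^\varepsilon\le KZ,\qquad K:=(2m^2)^\varepsilon=1+o(1).\tag{10}$$

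Choose $i$ with $2^{i\varepsilon}\le Z<2^{(i+1)\varepsilon}$. If $i+1<m$, the route has not yet reached the level-$(i+1)$ edge above $x$. It must cross that edge later, using edges of weight at least $w(f)$. Since $x$ is good, $w(f)\le m^22^{i+1}$. If $i+1\ge m$, the same bound follows from $w(f)\le2^m$. This proves (10).

### Step 5: The charge of a good source

Split the route of a good source into *excursions* between consecutive site vertices of $\Gamma$. Each excursion begins and ends at height $0$.

The first edge of an excursion has order $0$ and length at most $1$, so it does not change $Z$. The remaining edges have nondecreasing orders in $\{1,\dots,k\}$. Those of a given order lie in one branch.

Let $Z_0$ be the value of $Z$ at the start of the excursion, and let $Z_j$ be its value after all edges of order at most $j$. Put $r_j=Z_j/Z_{j-1}\ge1$. By (10), the price on the edges of order $j\ge1$ is at least $1/(KZ_{j-1})$.

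Suppose $Z_k>Z_0$. Then the excursion climbs from height $0$ to height $Z_k$ and returns to $0$. The following charges arise on disjoint parts of it.

- Until the height first reaches $Z_0$, the price is at least $1/(KZ_0)$ by (10). This part contributes at least $1/K$.
- The first climb from $Z_{j-1}$ to $Z_j$ takes place on edges of order $j$. It contributes at least $(r_j-1)/K$.
- After the height reaches $Z_k$, the remaining length is at least $Z_k$, and every price is at least $1/(KZ_{k-1})$. This part contributes at least $r_k/K$.

So $K$ times the charge of the excursion is at least
$$\sum_{j<k}(r_j-1)+2r_k\ \ge\ \rho_k\sum_{j\le k}\ln r_j=\rho_k\ln\frac{Z_k}{Z_0}.$$
The inequality follows from the convexity of the exponential and from (1), with $\kappa=\ln r_k$ and $\lambda$ the mean of $\ln r_1,\dots,\ln r_{k-1}$. Zero values of $\lambda,\kappa$ are allowed by continuity, and for $k=1$ the parameter $\lambda$ plays no role. The lower bound $\rho_k\ln(Z_k/Z_0)$ also holds trivially when $Z_k=Z_0$.

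Along the whole route, $Z$ increases from $1$ to $H$. Summing over the excursions gives
$$P_x\ge K^{-1}\rho_k\ln H$$
for every good source. Together with (9) and Step 4, this proves (8), and hence Theorem 2. ∎

## 7. Proof of Corollary 4

A space $(X,\varrho)$ is $p$-metric if $\varrho^p$ is a metric. We use the following description of $\mathcal F_p(X)$, from [5, Proposition 4.1 and Theorem 4.10]; see also [4, Section 3]. It is the completion of the space of finitely supported signed measures $\xi$ of total mass zero, under
$$\|\xi\|_{\mathcal F_p(X)}^p=\inf\Big\{\sum_j|w_j|^p\varrho(x_j,y_j)^p:\ \xi=\sum_jw_j(\delta_{y_j}-\delta_{x_j}),\ x_j,y_j\in X\Big\}.$$
Thus $\|b-a\|^p_{\mathcal F_p(X)}$ is $d_p(a,b)$ computed in the metric space $(X,\varrho^p)$.

Inequality (6) and density give $C(p,p)\le(2e)^{1/p}$. Metric spaces are $q$-metric, and $q$-metric spaces are $p$-metric. Hence
$$C(p,1)\le C(p,q)\le C(p,p)\le(2e)^{1/p}.$$

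For the lower bound, take the example of Section 6 with $\alpha=p$ and $k=1$. Let $X$ be the vertex set of $Y$ with the tree metric $d$. Let $X_0=S$, with base point $z$.

All nonzero distances in $X$ lie in $[\varepsilon\ln2,\,2H]$. Since $H^\varepsilon\to1$, we have $d^p=(1+o(1))d$ uniformly on $X$. Using the tree itself as a network gives
$$\|b-a\|^p_{\mathcal F_p(X)}\le(1+o(1))\,d_\alpha(a,b).$$

A network with all its vertices in $S$ reduces, by Lemma 5, to a simple forest of width $1$. By (4), its cost is at least $D_{n+1}(a,b)$. By (7) and (8),
$$\|b-a\|^p_{\mathcal F_p(X_0)}\ge(1-o(1))\,D_{n+1}(a,b)\ge(2e-o(1))\,d_\alpha(a,b).$$
Therefore $C(p,1)\ge2e-o(1)$ as $p\uparrow1$. Since $2^{1/q}\le2^{1/p}\to2$, the inequality $C(p,q)\le2^{1/q}$ fails for every $q\in[p,1]$ once $p<1$ is close enough to $1$. ∎
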